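\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bV}{\mathbb V}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\val}{val}
\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sO}{\mathsf O}
\newcommand{\sC}{\mathsf C}
\newcommand{\hf}{\tfrac12}

\title{The basic locus of ramified unitary Shimura varieties of arbitrary signature at maximal vertex level}
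\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the basic ramified unitary Rapoport--Zink space of signature $(n-s,s)$ at an odd prime, with level given by a vertex lattice of type $h$. He, Luo and Shi described its reduced locus for $s=1$. For every $s$, we decompose the reduced locus into finitely many pieces of explicit dimension, and we deduce a formula for its dimension at every vertex level. The Bruhat--Tits strata remain normal, Cohen--Macaulay and isomorphic to closed Deligne--Lusztig varieties. They no longer cover the reduced locus in general, but for $2s\le h<n-2s$ they give all irreducible components of maximal dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the reduced locus of the basic Rapoport--Zink space of a ramified unitary group. Through uniformization \cite[Ch.~6]{RZ}, it describes the basic locus of the corresponding Shimura variety.

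In signature $(n-1,1)$, Vollaard and Wedhorn \cite{VW} showed at an inert prime that the reduced locus is glued from Deligne--Lusztig varieties along a Bruhat--Tits building. At a ramified prime this was proved by Rapoport--Terstiege--Wilson \cite{RTW} at self-dual level, by Wu \cite{Wu} at the exotic smooth levels, and by He--Luo--Shi \cite{HLS} at every vertex level. The main theorem of \cite{HLS} covers the reduced locus by two families of Bruhat--Tits strata, $\cZ(\Lambda)$ and $\cY(\Lambda^\sharp)$. These are shown to be normal, Cohen--Macaulay, closed Deligne--Lusztig varieties, and the dimension of the reduced locus follows. Later work in this signature treats parahoric levels at inert primes \cite{Mu} and splitting models \cite{ZZ}.

In higher signature the datum is almost never fully Hodge--Newton decomposable \cite{GHN}. At a ramified prime, Oki \cite{Oki} treats signature $(2,2)$ at special level, and Trentin \cite{Tr} treats signature $(4,2)$ at self-dual level. Sadhukhan's dimension formula at parahoric level \cite{Sa} needs a sufficiently regular cocharacter, so it does not apply here.

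\vspace{2mm}
Let $\cN$ be the flat Rapoport--Zink space of signature $(n-s,s)$ whose level is a vertex lattice of type $h$. We extend the results of \cite{HLS} to all $s$ as follows.
\begin{itemize}
\item The Bruhat--Tits strata are normal and Cohen--Macaulay, and isomorphic as schemes to closed Deligne--Lusztig varieties (Theorem~\ref{thm:strata}).
\item They do not cover $\cN_\red$ when $s\ge2$ and $0<h<n-2$. We replace the covering by a decomposition indexed by words in ten letters. For $s=1$ it gives back the covering of \cite{HLS} (Theorem~\ref{thm:decomp}).
\item We determine $\dim\cN_\red$ for all $n,s,h$ and both hermitian spaces (Theorem~\ref{thm:dim}). This is the main result.
\item For $2s\le h<n-2s$, every component of maximal dimension is a Bruhat--Tits stratum (Theorem~\ref{thm:top}).
\end{itemize}
We do not determine the closure relations among the pieces, nor a list of all irreducible components.

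The first result follows the method of strata local models from \cite{HLS}. For the others we slice the space by orbits of unipotent groups, an idea of G\"ortz--Haines--Kottwitz--Reuman \cite{GHKR}; see also \cite{MST}. We remove one hyperbolic plane at a time, and the relative position of a lattice and its Frobenius image can then change in only ten ways. The dimension becomes the maximum of a quadratic function on words, which we compute exactly.

\subsection{Notation}
\begin{itemize}
\item $F/F_0$ is a ramified quadratic extension of $p$-adic fields with $p$ odd, and $\pi\in F$ is a uniformizer with $\bar\pi=-\pi$. The residue field is $\mathbb F_q$, with algebraic closure $\mathbb F$.
\item Points are taken in an uncountable algebraically closed field $\kappa\supset\mathbb F$. We put $O_K=O_F\otimes_{O_{F_0}}W_{O_{F_0}}(\kappa)$, with fraction field $K$ and $\val(\pi)=1$. For an $O_F$-lattice $\Lambda$ we put $\breve\Lambda=\Lambda\otimes O_K$.
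\item Hermitian forms $(\,,\,)$ are linear in the first variable, and $\Lambda^\sharp$ is the dual lattice. A \emph{vertex lattice} of type $t(\Lambda)=\dim\Lambda^\sharp/\Lambda$ is one with $\pi\Lambda^\sharp\subseteq\Lambda\subseteq\Lambda^\sharp$. Types are even.
\item We fix $n\ge3$, $1\le s\le n/2$ and an even $h$ with $0\le h\le n$. We set
\[m=\lfloor n/2\rfloor,\qquad k=h/2,\qquad l=m-k,\qquad \delta(j)=\hf j(n-j).\]
We put $\theta=0$ for odd $n$ and $\theta=\hf$ for even $n$.
\item $\bV$ is the hermitian space of the framing object (\S\ref{sec:RZ}). We put $\eta=1$ if $n$ is even and $\bV$ is non-split, and $\eta=0$ otherwise. The largest type of a vertex lattice in $\bV$ is $t_{\max}=2m-2\eta$. If $h=n$ we assume $s\equiv\eta\bmod2$, since $\cN$ is empty otherwise.
\end{itemize}

\section{Statements of the main results}
\subsection{Bruhat--Tits strata}
A vertex lattice $\Lambda\subset\bV$ defines formal modules $X_\Lambda$ and $X_{\Lambda^\sharp}$ over $\mathbb F$, with quasi-isogenies to the framing object. We use the definitions of \cite[\S2.1]{HLS}. For $t(\Lambda)\ge h$, let $\cZ(\Lambda)$ be the closed locus in the special fiber of $\cN$ where $X_\Lambda\to X$ is an isogeny. For $t(\Lambda)\le h$, let $\cY(\Lambda^\sharp)$ be the locus where $X_{\Lambda^\sharp}\to X^\vee$ is an isogeny. We do not pass to reduced subschemes.

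\begin{theorem}\label{thm:strata}
Let $t(\Lambda_1)=h+2d_1$ and $t(\Lambda_2)=h-2d_2$ with $d_i\ge1$. Put $s_i=\min(s,d_i)$ and $s_0=\min(s_1,s_2)$. For the intersection below, assume $\Lambda_1\subseteq\Lambda_2$; otherwise it is empty.
\begin{enumerate}
\item The schemes $\cZ(\Lambda_1)$, $\cY(\Lambda_2^\sharp)$ and $\cZ(\Lambda_1)\cap\cY(\Lambda_2^\sharp)$ are projective, normal and Cohen--Macaulay.
\item They are isomorphic to closures of irreducible Deligne--Lusztig varieties for a symplectic, an orthogonal and a general linear group respectively. The exception is that for $h=n$, $\cY(\Lambda_2^\sharp)$ is a disjoint union of two such closures.
\item Their dimensions are respectively
\[s_1(d_1+h)-\binom{s_1}2,\qquad s_2(d_2+n-h)-\binom{s_2+1}2,\qquad s_0(d_1+d_2-s_0),\]
except that the first is smaller by one if $t(\Lambda_1)=n$ and $s-l$ is positive and odd.
\end{enumerate}
\end{theorem}

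\subsection{Decomposition of the reduced locus}
Relative positions of lattices will be triples $(a,b,c)$ of non-negative integers, and we always write $j=a+b+c$. A triple is \emph{admissible} if
\begin{equation}\label{eq:adm}
j\le s,\quad\text{and}\quad j\equiv s\bmod 2\ \text{ whenever $n$ is even and } b=l.
\end{equation}
Consider five letters acting on counters $a,b,c,\alpha,\beta$ as follows, where $\Delta=\beta-\alpha-\theta$ is evaluated just before the letter acts.
\[
\begin{array}{c|c|c|c}
\text{letter}&\text{change of }(a,b,c)&\text{change of }(\alpha,\beta)&\text{gain}\\\hline
\sU&(0,0,0)&(1,0)&0\\
\sO&(0,0,1)&(0,-1)&\Delta\\
\sF&(1,0,0)&(0,0)&\Delta\\
\sC&(2,0,-1)&(0,1)&\Delta\\
\sD&(2,0,0)&(-1,0)&0
\end{array}
\]
Five primed letters $\sU',\dots,\sD'$ act in the same way with $a\leftrightarrow b$ and $\alpha\leftrightarrow\beta$. The gain of $\sO',\sF',\sC'$ is $-\Delta=\alpha-\beta+\theta$, and that of $\sU',\sD'$ is $0$.

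\begin{definition}
A \emph{word} is a sequence $\gamma$ of $k$ unprimed and $l$ primed letters, read from the left with all counters starting at $0$, such that:
\begin{enumerate}
\item $\alpha,\beta,c\ge0$ at all times;
\item if $\eta=1$, the first letter is $\sU'$ or $\sF$;
\item if $n$ is even, $\sF$ occurs only when $\beta+c>0$, except as the first letter when $\eta=1$.
\end{enumerate}
It is \emph{admissible} if its final triple $(a,b,c)$ is. With $G$ the sum of the gains and $j,c$ the final values, put
\[d(\gamma)=\delta(j)+G-\binom{c+1}2.\]
\end{definition}

\begin{theorem}\label{thm:decomp}
\begin{enumerate}
\item A maximal isotropic flag of $\bV$ determines a partition $\cN_\red=\coprod_\gamma\cN_\gamma$ into locally constructible subsets, indexed by the admissible words. Each $\cN_\gamma$ is non-empty of dimension $d(\gamma)$.
\item If all letters of $\gamma$ lie in $\{\sU,\sU',\sO,\sF,\sC\}$, then $\cN_\gamma$ is covered by $\cY$-strata. If they lie in $\{\sU,\sU',\sO',\sF',\sC'\}$, it is covered by $\cZ$-strata. For $s=1$ every admissible word is of one of these two kinds.
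\item If $s\ge2$ and $0<h<n-2$, the Bruhat--Tits strata do not cover $\cN_\red$.
\end{enumerate}
\end{theorem}

\subsection{Dimension of the reduced locus}
For $0\le j\le s$ put
\[k_j=\min\Bigl(k,\Bigl\lfloor\frac{k+m-j}2\Bigr\rfloor\Bigr),\qquad l_j=\min\Bigl(l,\Bigl\lfloor\frac{l+m-j}2\Bigr\rfloor\Bigr).\]
Let $\omega_j=1$ if $j-k$ is positive and odd, and let $\chi_j=1$ if $s-j$ is odd; both are $0$ otherwise. Define
\[Y(j)=\min(j,k)\,(l_j-\theta)+(-1)^\eta\theta\,\omega_j.\]
For odd $n$ define $Z(j)=\min(j,l)\,k_j$. For even $n$ define
\[
Z(j)=\begin{cases}
j(k+\hf)-\eta\min(j,k+1)&\text{if }j<l,\\
l(k+\hf)-(k+1)-\chi_j&\text{if }j=l\text{ and }\eta=1,\\
l(k_j+\hf)-\hf\eta-\chi_j&\text{if }j-l-\eta\in2\mathbb Z_{\ge0},\\
-\infty&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:dim}
If $k,l\ge1$, then
\begin{equation}\label{eq:dim}
\dim\cN_\red=\max_{0\le j\le s}\Bigl(\hf j(n-j)+\max\{Y(j),Z(j)\}\Bigr).
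\end{equation}
If $kl=0$, the dimension is $\delta(s)$ for odd $n$, it is $\delta(s)-\eta/2$ for $h=n$, and it is $\delta(s)+s/2-\eta$ for even $n$ and $h=0$.
\end{theorem}

\begin{theorem}\label{thm:top}
If $2s\le h<n-2s$, then
\[\dim\cN_\red=\frac s2\max\{2n-h-s-1,\ t_{\max}+h-s+1\}.\]
The irreducible components of this dimension are the $\cY(\Lambda^\sharp)$ with $t(\Lambda)=0$ if the first entry is larger, the $\cZ(\Lambda)$ with $t(\Lambda)=t_{\max}$ if the second is larger, and both families if the entries are equal.
\end{theorem}

\begin{example}
For $s=1$ we recover the dimensions of the strata in \cite[\S2.1]{HLS}. (The term $n-\frac h2+1$ in the corollary of \cite[\S2.2]{HLS} should read $n-\frac h2-1$.) For $(n,s,h)=(6,2,0)$ we get $5-\eta$, as in \cite{Tr}.

For $n=11$, $h=2$ and $s=1,\dots,5$ the dimensions are $9,12,15,18,18$, while the largest Bruhat--Tits strata have dimensions $9,11,15,18,18$. So Theorem~\ref{thm:top} needs a hypothesis, and the maximum in \eqref{eq:dim} need not occur at $j=s$.
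\end{example}

\section{Rapoport--Zink spaces}\label{sec:RZ}
\subsection{The moduli problem}
We use strict $O_{F_0}$-modules and their Dieudonn\'e and Grothendieck--Messing theory \cite{ACZ}, as in \cite[\S3]{HLS}. The naive space classifies tuples $(X,\iota,\lambda,\rho)$ over $O_{\breve F}$-schemes on which $\pi$ is locally nilpotent, where:
\begin{itemize}
\item $X$ is a strict formal $O_{F_0}$-module of height $2n$;
\item $\iota$ is an $O_F$-action with $\mathrm{char}(\iota(\pi)\mid\operatorname{Lie}X)=(T-\pi)^{n-s}(T+\pi)^s$;
\item $\lambda$ is a conjugate-linear polarization whose kernel lies in $X[\iota(\pi)]$ and has order $q^h$;
\item $\rho$ is a quasi-isogeny modulo $\pi$ to a fixed supersingular framing object, compatible with $\iota$ and $\lambda$.
\end{itemize}
Let $\cN$ be its maximal flat closed formal subscheme. For $s=1$ this is the space of \cite{HLS}.

The rational Dieudonn\'e module of the framing object over $\kappa$ is $N=\bV\otimes_FK$, where $\bV$ is the fixed space of $\tau=\pi\mathrm V^{-1}$. The $\kappa$-points of the naive space are the vertex lattices $M\subset N$ of type $h$ with $\pi M\subseteq\tau M\subseteq\pi^{-1}M$. The Hodge filtration is $\pi\tau^{-1}M/\pi^2M$. The module $X_\Lambda$ corresponds to $\breve\Lambda$, and the conditions defining $\cZ(\Lambda)$ and $\cY(\Lambda^\sharp)$ read $\breve\Lambda\subseteq M$ and $M\subseteq\breve\Lambda$. As in \cite[\S3]{Zh17}, Dieudonn\'e theory identifies the perfection of $\cN_\red$ with a closed subspace of the Witt vector affine Grassmannian of $N$ \cite{BS}. We compute dimensions there.

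\subsection{Relative position}
For a vertex lattice $M$ and $i\in\mathbb Z$ put $M^i=\pi^iM$ and $M^{i-1/2}=\pi^iM^\sharp$. Then $(M^t)^\sharp=M^{-t-1/2}$ for $t\in\hf\mathbb Z$. The \emph{norm} of $M$ is $\nu(x)=\sup\{t\mid x\in M^t\}$.

Let $M_1,M_2\subset N$ be vertex lattices of type $h$, with norms $\nu_1,\nu_2$. They lie in a common apartment \cite{BT}. That is, both norms are split by one basis consisting of hyperbolic pairs $e_i,f_i$ $(1\le i\le m)$ and, for odd $n$, a vector of unit length. Moreover $\nu(f_i)=-\nu(e_i)$ for both norms.

We call $M_1,M_2$ \emph{close} if $\pi M_1\subseteq M_2\subseteq\pi^{-1}M_1$. This is equivalent to $|\nu_1(e_i)-\nu_2(e_i)|\le1$ for all $i$, and also to $\nu_1\ge\nu_2-1$. The \emph{position} $(a,b,c)$ of a close pair is defined as follows. The numbers $a$ and $b$ count the planes where the difference is $\pm1$ and the norms are non-integral, resp.\ integral. The number of planes where it is $\pm\hf$ is $2c$; as the types agree, $\nu_1$ is integral on exactly $c$ of them. The norms agree on the remaining planes, of which $\alpha=k-a-c$ are non-integral and $\beta=l-b-c$ are integral. For every $t$ we read off
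\begin{equation}\label{eq:rank}
\operatorname{rk}\bigl(M_2^t\to M_1^{t-1}/M_1^t\bigr)=j,\qquad
\operatorname{rk}\bigl(M_2^t\to M_1^{t-1}/M_1^{t-1/2}\bigr)=\begin{cases}b&t\in\mathbb Z,\\a&t\notin\mathbb Z.\end{cases}
\end{equation}
So the position does not depend on the basis. It is symmetric in $M_1,M_2$.

\subsection{Geometric points}
The local model diagram \cite[Ch.~3]{RZ} relates $\cN$ to the flat local model. The special fiber $\overline\cM$ of the latter lies in the affine flag variety of vertex lattices of type $h$ over $\mathbb F[[\varpi]]$, where $\bar\varpi=-\varpi$. A filtration in $\mathbb L/\varpi^2\mathbb L$, with $\mathbb L$ the standard lattice, is sent to $\varpi^{-1}$ times its preimage in $\mathbb L$. We use two known results.
\begin{enumerate}
\item[(A)] $\overline\cM$ is reduced, and is the union of the Schubert varieties of the translations in the Weyl orbit of $(1^s,0^{m-s})$; see \cite[\S\S2--4]{PR09}, \cite{Zh14} and \cite[\S\S8--9]{PZ}. Thus it is the closure of the set of lattices in a position $(a,b,0)$ to $\mathbb L$ with $a+b=s$.
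\item[(B)] The Schubert varieties are compatibly Frobenius split \cite[Thm.~8.4]{PR08}. Hence the intersection of two reduced finite unions of them is reduced.
\end{enumerate}
The next statement is a lattice form of Smithling's description of the admissible set \cite{Sm}. We include a proof.

\begin{proposition}\label{prop:points}
$\cN(\kappa)$ is the set of vertex lattices $M\subset N$ of type $h$ such that $M$ and $\tau M$ are close and in admissible position.
\end{proposition}
\begin{proof}
A common splitting basis shows that the Hodge filtration of $M$ gives a lattice whose position to $\mathbb L$ is that of $(M,\tau^{-1}M)$. So we must show that the closure in (A) consists of the admissible positions.

By \eqref{eq:rank}, the condition $j\le s$ is closed and $b=l$ is open. Suppose $n$ is even and $b=l$. Then $\varpi(M_1^\sharp+M_2)$ and $\varpi(M_1+M_2^\sharp)$ vary algebraically, have type $n$, and are in position $(a,0,0)$. The parity of $a$ is the Kottwitz invariant of an isometry between them, so it is locally constant. Hence \eqref{eq:adm} holds on the closure.

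Conversely, start with an admissible pair. We deform $M_2$ inside orthogonal summands. Take two planes counted by $2c$, one with $\nu_1$ integral and one with $\nu_2$ integral. On their sum the two lattices lie in one self-dual lattice, and they correspond to orthogonal isotropic lines in its reduction. Making the lines non-orthogonal replaces $(a,c)$ by $(a+1,c-1)$. This preserves admissibility, so we may assume $c=0$. If $j<s$, one of the following steps applies.
\begin{itemize}
\item If $\alpha=0$, then $\beta>0$. Moving a line in a symplectic plane raises $b$ by one. We reach $b=l$ only when $j=m=s$.
\item If $\alpha>0$, and $n$ is odd or $\beta>0$, use a non-integral plane together with a unimodular line. Moving an isotropic line in a ternary quadratic space raises $a$ by one.
\item If $n$ is even and $\beta=0$, then $s-j\ge2$ and $\alpha\ge2$. Moving an isotropic plane in a quaternary quadratic space raises $a$ by two.
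\end{itemize}
Each step preserves admissibility, so we arrive at $j=s$.
\end{proof}

\section{Local models of Bruhat--Tits strata}
In this section we prove Theorem~\ref{thm:strata}. Let $\cW$ be one of the three schemes in it, and accordingly let $\Omega$ be
\[\Lambda_1^\sharp/\Lambda_1\ \text{(symplectic)},\qquad\Lambda_2/\pi\Lambda_2^\sharp\ \text{(quadratic)},\qquad\Lambda_2/\Lambda_1\ \text{(no form)}.\]
Let $\mathrm{Gr}$ be the Grassmannian of isotropic subspaces of $\Omega\otimes\mathbb F$ of dimension $d=d_1,d_2,d_1$ respectively. Since $\cW$ parameterizes subgroup schemes of a fixed finite group scheme, it is projective, as in \cite[Lem.~4.2]{VW}.

\subsection{Reducedness}
We follow \cite[\S4]{HLS}. Over $\cW$, the modules $X$, $X^\vee$ and the relevant constant modules $X_{\Lambda_i}$, $X_{\Lambda_i^\sharp}$ form a periodic polarized chain of isogenies. By \cite[Thm.~3.16]{RZ}, the scheme $\widetilde\cW$ of isomorphisms from the chain of de Rham realizations $D(-)$ to the standard chain is smooth and surjective over $\cW$.

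A constant member has Hodge filtration $\pi D$. Compatibility with these filtrations says that the lattice attached to $\Fil(X)$ contains the standard lattice of type $t(\Lambda_1)$, resp.\ lies in that of type $t(\Lambda_2)$, resp.\ both. This defines a closed subscheme $\mathbf F\cong\mathrm{Gr}$ of the affine flag variety, and we get a map
\[\widetilde\cW\longrightarrow\overline\cM\cap\mathbf F.\]
This map is smooth. Indeed, over a square-zero thickening we can lift the trivialization to the values of the crystals. A lift of the point of $\overline\cM\cap\mathbf F$ then lifts all Hodge filtrations compatibly, and hence lifts the chain by Grothendieck--Messing theory. The lift lies in $\cN$ because its filtration lies in $\overline\cM$.

The scheme $\mathbf F$ is smooth and Iwahori-stable, so it is a reduced union of Schubert varieties. By (A) and (B), $\overline\cM\cap\mathbf F$ is reduced. Therefore $\cW$ is reduced.

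\subsection{Relation to Deligne--Lusztig varieties}
Define $\Psi\colon\cW\to\mathrm{Gr}$ as in \cite[\S7]{HLS}. In the first and third cases, take the preimage of $\Fil(X)$ under the map $D(X_{\Lambda_1^\sharp})\to D(X)$ induced by $\pi$, and reduce modulo the image of $D(X_{\Lambda_1})$. In the second case, take the preimage of $\Fil(X^\vee)$ in $D(X_{\Lambda_2})$ and its image in $\Omega$. In any trivialization this is the point of $\mathbf F$ found above. So it is a point of $\mathrm{Gr}$, and it determines the Hodge filtration.

On points, $\Psi(M)$ is $\tau^{-1}M/\breve\Lambda_1$ or $\pi\tau^{-1}M^\sharp/\pi\breve\Lambda_2^\sharp$, so $\Psi$ is injective. By Grothendieck--Messing theory it is injective on tangent vectors. Being proper, it is a closed immersion. Let $\Phi$ be the Frobenius of $\Omega\otimes\kappa$. Since $\cW$ is reduced, Proposition~\ref{prop:points} identifies it with the reduced variety
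\[S=\{\cV\in\mathrm{Gr}\mid(\cV,\Phi\cV)\text{ is admissible}\}.\]
Here a pair $(\cV,\cV')$ has $j=\dim\cV/(\cV\cap\cV')$. Its invariant $b$ is the rank of the pairing $\cV\times\cV'\to\kappa$ in the symplectic case, and $b=0$ in the other two.

Fix $\cV$, and let $\Sigma$ be the set of $\cV'$ with $(\cV,\cV')$ admissible. Let $e=s_1,s_2,s_0$ respectively. Apart from two cases, $\Sigma$ is given by $j\le e$. It is then the birational image of the irreducible variety of pairs $(\mathcal U,\cV')$ with $\mathcal U\subseteq\cV\cap\cV'$ and $\dim\mathcal U=d-e$. Its dimension is $e(d-e)$ plus
\[eh+\binom{e+1}2,\qquad e(n-h)+\binom e2,\qquad ed_2\]
respectively, which gives the numbers in the theorem. The two remaining cases are these.
\begin{itemize}
\item If $t(\Lambda_1)=n$ and $s-l$ is positive and odd, the symplectic $\Sigma$ is given by $b<d$. It is the Schubert divisor of $\mathrm{Gr}$.
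\item If $h=n$, then $\mathrm{Gr}$ has two components, and $\Sigma$ lies in the one containing $\Phi\cV$. The argument above applies in that component, after replacing $e$ by $e-1$ if $e\not\equiv s\bmod 2$. This happens only for $e=d$, and does not change the dimension.
\end{itemize}
Thus $\Sigma$ is always a Schubert variety, in accordance with a general theorem of He--Yu \cite{HY}. It is normal and Cohen--Macaulay \cite[Ch.~3]{BK}.

Let $\mathbf G$ be $\mathrm{Sp}(\Omega)$, $\mathrm{SO}(\Omega)$ or $\mathrm{GL}(\Omega)$. As in \cite[\S5.2]{GY}, the maps $g\mapsto g\cV$ and $g\mapsto g^{-1}\Phi(g\cV)$ are smooth surjections from $\mathbf G$ onto components of $\mathrm{Gr}$, and $S$ and $\Sigma$ have the same preimage. So $S$ is normal and Cohen--Macaulay of dimension $\dim\Sigma$. In each component of $\mathrm{Gr}$ it is the closure of one Deligne--Lusztig variety $X_I(w)$.

By \cite{BR}, $X_I(w)$ is irreducible unless $W_Iw$ lies in a proper $\Phi$-stable standard parabolic subgroup. For maximal $I$ this forces $\dim S=0$. That happens only for $h=n$ and $d=1$, when $S$ is two points. The set $I$ fails to be maximal only in the orthogonal case with $h=n-2$. There the larger parabolic subgroups stabilize Lagrangians, whereas $\cV+\Phi\cV$ is generically not isotropic. This proves Theorem~\ref{thm:strata}.\qed

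\section{Decomposition of the reduced locus}
\subsection{The key lemma}
Write $N=Ke\oplus N'\oplus Kf$, where $e,f$ is a hyperbolic pair orthogonal to $N'$, and put $n'=n-2$. The unipotent radical $H$ of the stabilizer of $Ke$ consists of the maps
\[g(w,z)\colon\quad e\mapsto e,\qquad x\mapsto x-(x,w)e\quad(x\in N'),\qquad f\mapsto f+w+ze,\]
with $w\in N'$ and $z+\bar z+(w,w)=0$.

Fix $t\in\{-\hf,0\}$. A vertex lattice $M\subset N'$ extends to a vertex lattice $\widetilde M\subset N$ by $\nu(f)=t$ and $\nu(e)=-t$. The type grows by $2$ if $t=-\hf$, and we then use unprimed letters. It is unchanged if $t=0$, and we then use primed letters.

Let $M_1,M_2\subset N'$ be vertex lattices of the same type. The stabilizer of $\widetilde M_i$ in $H$ is $H_i=\{g(w,z)\mid w\in M_i^t,\ \val z\ge2t\}$. Testing the inequality of norms on $f$ and on $N'$ shows that $\widetilde M_1$ and $g(w,z)\widetilde M_2$ are close if and only if $M_1,M_2$ are close and
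\begin{equation}\label{eq:close}
w\in M_1^{t-1}\cap M_2^{t-1},\qquad\val z\ge2t-1.
\end{equation}

\begin{lemma}\label{lem:key}
Let $M_1,M_2$ be close, with invariants $a,b,c,\alpha,\beta$. If $g$ satisfies \eqref{eq:close}, the invariants of $(\widetilde M_1,g\widetilde M_2)$ arise from these by a unique letter $\mathsf X$. Let $S_{\mathsf X}$ be the set of $g$ with letter $\mathsf X$.
\begin{enumerate}
\item $S_{\mathsf X}$ is non-empty if and only if $\mathsf X$ keeps $\alpha,\beta,c$ non-negative and, in case $\mathsf X=\sF$ and $n$ is even, $\beta+c>0$.
\item In that case $\dim S_{\mathsf X}/H_2$ is the increment of $\hf j(n-j)+G-\binom{c+1}2$ on passing from $N'$ to $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $E=(M_1^{t-1}\cap M_2^{t-1})/(M_1^t+M_2^t)$, of dimension $n'-2j$. A common splitting basis gives $E=E_0\oplus E_1\oplus E_2\oplus E_3$, spanned by the rescaled basis vectors on which $(\nu_1,\nu_2)$ equals
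\[(t-\hf,t-\hf),\qquad(t-1,t-\hf),\qquad(t-\hf,t-1),\qquad(t-1,t-1).\]
We have $\dim E_1=\dim E_2=c$. Of $E_0$ and $E_3$, the one with non-integral norms has dimension $2\alpha$. The other has dimension $2\beta+1-2\theta$ and carries the non-degenerate quadratic form $Q(w)=\pi^2(w,w)\bmod\pi$.

The position depends only on $H_1gH_2$. So we may assume that $w$ is the combination of these basis vectors with Teichm\"uller coefficients lifting its class $(w_0,w_1,w_2,w_3)\in E$. Call $z$ \emph{large} if $\val z=2t-1$. We compute the ranks \eqref{eq:rank} for the new pair.

First consider $g\widetilde M_2^{t+1/2}\to\widetilde M_1^{t-1/2}/\widetilde M_1^t$. The target does not involve $e$ or $f$, and $\pi w$ maps to zero. So $b$ is unchanged if $t=-\hf$, and $a$ is unchanged if $t=0$.

The other one of $a,b$ is the rank of $g\widetilde M_2^t\to\widetilde M_1^{t-1}/\widetilde M_1^{t-1/2}$. Its matrix is the old matrix bordered by the column $w$, the row $-(\,\cdot\,,w)$ and the corner $z$. The column lies in the span of the old columns if and only if $w\in M_2^t+M_1^{t-1/2}$, that is, $w_1=w_3=0$. By duality, the row lies in the span of the old rows if and only if $w\in M_1^t+M_2^{t-1/2}$, that is, $w_2=w_3=0$. If at least one of these two conditions fails, the rank grows by the number that fail. If both hold, the column and the row vanish, and the rank grows by one exactly when $z$ is large.

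Finally, $j$ is the rank of $g\widetilde M_2^{t+1/2}\to\widetilde M_1^{t-1/2}/\widetilde M_1^{t+1/2}$, which is bordered by $\pi w$, $-(\,\cdot\,,w)$ and $\pi z$. The two conditions are now $w\in M_1^{t-1/2}+M_2^{t-1/2}$ and $w\in M_1^t+M_2^t$. So $j$ grows by two if $w_3\ne0$, and by one if $w_3=0$ and $w\neq0$. If $w=0$, it grows by one exactly when $z$ is large.

This gives the second column of the following table, in which $\epsilon=\dim E_0$.
\[
\begin{array}{c|l|c|c}
&\text{condition}&t=-\hf&t=0\\\hline
\sU,\sU'&w=0,\ z\text{ not large}&0&0\\
\sO,\sO'&0\ne w\in E_0,\ z\text{ not large}&\epsilon-1&\epsilon\\
\sF,\sF'&w\in E_0,\ z\text{ large; or }w_3=0\text{ and just one of }w_1,w_2\text{ is }0&\epsilon+c&\epsilon+c+1\\
\sC,\sC'&w_3=0,\ w_1\ne0,\ w_2\ne0&\epsilon+2c&\epsilon+2c+1\\
\sD,\sD'&w_3\ne0&n'-2j&n'-2j
\end{array}
\]
We claim that the last two columns give $\dim S_{\mathsf X}/H_2-j$. For a given class in $E$, the vector $w$ modulo $M_2^t$ moves in a space of dimension $j$. Write $z=-\hf(w,w)+\zeta$ with $\bar\zeta=-\zeta$. The first term has even valuation and $\zeta$ has odd valuation.
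\begin{itemize}
\item Let $t=-\hf$. Each $w$ in \eqref{eq:close} comes from exactly one coset of $H_2$. For $w\in E_0$, the element $z$ is large if and only if $Q(w)\ne0$.
\item Let $t=0$. Then $w$ occurs if and only if $Q(w_3)=0$, and the cosets above it form an affine line. For $w\in E_0$, the element $z$ is large at all points of this line but one.
\end{itemize}
This proves the claim and (1).

For (2), the increment of $\hf j(n-j)$ is $j$, $\hf(n'+1)$ or $n'-j$, according as $j$ grows by $0$, $1$ or $2$. We have $\hf(n'+1)=j+c+\alpha+\beta+1-\theta$. Adding $\Delta$ gives $j+c+\epsilon$ for $t=-\hf$, and subtracting $\Delta$ gives $j+c+\epsilon+1$ for $t=0$. The term $-\binom{c+1}2$ contributes $-(c+1)$ for $\sO,\sO'$ and $c$ for $\sC,\sC'$. This agrees with the table.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decomp}}
(1) By induction on $n$, we attach a word to every vertex lattice $M$ that is close to $\tau M$. Its final triple will be the position of $(M,\tau M)$, and the set $X_\gamma$ of lattices with word $\gamma$ will be non-empty of dimension $d(\gamma)$. By Proposition~\ref{prop:points} this suffices.

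If $\dim\bV\le1$, there is one vertex lattice, and its word is empty. Suppose $\bV$ is an anisotropic plane, with self-dual lattice $\Lambda$. The lattices of type $2$ in $N$ are the vertices of a tree, and those of type $0$ are the midpoints of its edges. Close lattices are those at distance at most $1$. Since $\Lambda/\pi\Lambda$ is anisotropic, $\tau$ reverses the edge of $\breve\Lambda$. So the distance from $M$ to $\tau M$ is twice that from $M$ to $\breve\Lambda$. We obtain $\breve\Lambda$, with word $\sU'$, and its two sublattices of type $2$, with word $\sF$. Both words have $d=0$.

Otherwise let $e\in\bV$ span the first member of the flag, and choose $f\in\bV$ as above. The function $M\mapsto\nu_M(e)$ is semicontinuous. Rational isometries that rescale $e$ and $f$ reduce us to the loci $\nu_M(e)=-t$ with $t\in\{-\hf,0\}$. On such a locus the Iwasawa decomposition gives $M=g\widetilde M_1$ with $g\in H$. Here $M_1$ is the image of $M\cap e^\perp$ in $e^\perp/Ke=N'$, and it depends algebraically on $M$. Put $M_2=\tau M_1$. The pair $(M,\tau M)$ is isometric to $(\widetilde M_1,g^{-1}\tau(g)\widetilde M_2)$. We define the word of $M$ as the word $\gamma_1$ of $M_1$ followed by the letter $\mathsf X$ of $g^{-1}\tau(g)$. The fiber of this part of $X_{\gamma_1\mathsf X}$ over $M_1\in X_{\gamma_1}$ is
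\[\{g\in H\mid g^{-1}\tau(g)\in S_{\mathsf X}\}/H_1.\]

We compute its dimension as in \cite{GHKR}. Take a $\tau$-stable self-dual lattice $L\subset N'$, and for large $i$ put
\[H^+=\{w\in\pi^{-i}L,\ \val z\ge-2i\},\qquad H^-=\{w\in\pi^{3i}L,\ \val z\ge2i\}.\]
Then $H^+$ contains $H_1$, $H_2$ and $S_{\mathsf X}$, and $H^-\subset H_1\cap H_2$ is normal in $H^+$. The Lang map of the connected perfect group $H^+/H^-$ is finite and surjective. So the part of the fiber in $H^+/H_1$ is non-empty if $S_{\mathsf X}$ is, and it has dimension
\[\dim S_{\mathsf X}/H^--\dim H_1/H^-=\dim S_{\mathsf X}/H_2,\]
because $H_2=\tau H_1$. The groups $H^+$ exhaust $H$, so this is the dimension of the fiber. All sets involved are countable unions of perfect varieties and $\kappa$ is uncountable. Hence the dimensions of base and fiber add up, and Lemma~\ref{lem:key} completes the induction.

(2) We show by the same induction that there is a $\tau$-stable vertex lattice $L$ with $M\subseteq L$, resp.\ $L\subseteq M$. This is clear in the initial cases. Let $L_1\subset N'$ be such a lattice for $M_1$, hence also for $M_2$. Put $t^*=\lfloor t\rfloor$, resp.\ $t^*=-\hf$, and extend $L_1$ to a lattice $L^*\subset N$ by $\nu(f)=t^*$, $\nu(e)=-t^*$. Then $\widetilde M_1\subseteq L^*$, resp.\ $L^*\subseteq\widetilde M_1$, and in both cases $M_1^{t^*}+M_2^{t^*}\subseteq L_1^{t^*}$.

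If $t^*=t$, the last letter is $\sU'$, resp.\ $\sU$, so $g^{-1}\tau(g)\in H_1H_2$. If $t^*=t-\hf$, the last letter is not $\sD$ or $\sD'$, so $g^{-1}\tau(g)=g(w,z)$ with $w\in M_1^{t^*}+M_2^{t^*}$ and $\val z\ge2t^*$. Either way $g^{-1}\tau(g)$ stabilizes $L^*$, and $L=gL^*$ works.

For $s=1$, an admissible word has at most one letter other than $\sU,\sU'$, and it is not $\sD$ or $\sD'$.

(3) By \eqref{eq:rank}, we have $a=0$ on $\cZ$-strata and $b=0$ on $\cY$-strata. Start with $\sF\sF'$ if $n$ is odd, or with $\sU'\sF\sF'$ if $n$ is even, and complete by letters $\sU,\sU'$. Under the hypotheses this is an admissible word with $a=b=1$.\qed

\section{Dimension of the reduced locus}
It remains to maximize $d(\gamma)$ over admissible words. For a word, put
\[r=m-j=\alpha+\beta+c,\qquad \mathcal E=G-\binom{c+1}2,\]
so that $d(\gamma)=\delta(j)+\mathcal E$. We often use $\delta(j)=\delta(j-1)+r+1-\theta$. Note that $\chi_j=1$ implies $r\ge1$.

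Suppose first that $kl=0$. For odd $n$ all gains are at most $0$, and $\sF^s\sU^{m-s}$ or its primed version is optimal. For $h=n$ a word is $\sF^\eta$ followed by letters $\sU,\sD$, and $j=s$ can be reached. For even $n$ and $h=0$, the only letter with a gain is $\sF'$, and it gains $\hf-\beta$. If $\eta=0$, then $\sF'^s\sU'^{m-s}$ is optimal. If $\eta=1$, a positive gain requires an earlier $\sD'$, so an optimal word is $\sU'\sD'\sF'^{s-2}\sU'^{m-s}$, or $\sU'\sF'\sU'^{m-2}$ when $s=1$. This gives the values in Theorem~\ref{thm:dim}.

From now on $k,l\ge1$, and $D$ denotes the right side of \eqref{eq:dim}.

\subsection{The lower bound}
The words
\[\sU'^{\,l}\sF^j\sU^{k-j}\quad(j\le k),\qquad\sU'^{\,l-i}\sF^k\sD'^{\,i}\quad(j=k+2i)\]
have $\mathcal E=Y(j)$. For $j=k+2i+1$, take $\sU'^{\,l-i-1}\sF^k\sD'^{\,i}$ and insert $\sF'$, at the beginning if $\eta=0$ and after the first letter if $\eta=1$. These words are admissible, since $b=l$ occurs only for $j=m$. The construction fails only when $n$ is even, $l=1$ and $j=m$. That term is redundant in \eqref{eq:dim}, because $\delta(m)+Y(m)\le\delta(m-1)+Y(m-1)$.

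For odd $n$, exchanging primed and unprimed letters realizes $Z(j)$. For even $n$ we use the following words.
\[
\begin{array}{l|l|l}
\text{word}&\text{range}&\mathcal E\\\hline
\sU'^{\,\eta}\sU^k\sF'^{\,j}\sU'^{\,l-j-\eta}&j<l&j(k+\hf-\eta)\\
\sU'\sO\,\sU^{k-1}\sC'\sF'^{\,j-2}\sU'^{\,l-j}&\eta=1,\ 2\le j\le l&j(k+\hf)-(k+1)\\
\sF^\eta\sU^{k-\eta-i}\sF'^{\,l}\sD^i&j=l+\eta+2i&l(k_j+\hf)-\hf\eta
\end{array}
\]
They are admissible unless $j\ge l$ and $\chi_j=1$. In that case replace the last $\sF'$ by $\sO'$. As $r\ge1$, the result is an admissible word, and $\mathcal E$ drops by one.

This realizes every finite $Z(j)$, except when $\eta=1$ and either $j=l=1$, or $j=l=2$ and $\chi_2=1$. Both terms are redundant. In the first case $Z(1)<Y(1)$. In the second $s\ge3$, and
\begin{equation}\label{eq:l2}
\delta(2)+Z(2)+\chi_2=\delta(2)+k\le\delta(2)+3k-2=\delta(3)+Z(3).
\end{equation}
Hence $\dim\cN_\red\ge D$.

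\subsection{Two inequalities}
Read $\sO,\sO'$ as opening brackets and $\sC,\sC'$ as closing brackets, and match them in the usual nested way. Exactly $c$ opening brackets stay unmatched. Let $\xi$ and $\xi'$ be the numbers of matched pairs $(\sO,\sC')$ and $(\sO',\sC)$. A letter among $\sO,\sF,\sC,\sO',\sF',\sC'$ is \emph{plain} if it is not in a pair of these two kinds. Let $u_0$ and $v_0$ count the unprimed and the primed plain letters, and put
\[u=\#\sU+\xi,\qquad u_-=\#\sD+\xi',\qquad v=\#\sU'+\xi',\qquad v_-=\#\sD'+\xi.\]
Then
\[k=u+u_0+u_-,\quad l=v+v_0+v_-,\quad j=u_0+v_0+2u_-+2v_-,\quad r=u-u_-+v-v_-.\]
At all times $\alpha\le u$ and $\beta\le v$. At the end $0\le\alpha\le u-u_-$ and $0\le\beta\le v-v_-$. It follows that
\begin{equation}\label{eq:region}
0\le u\le k_j,\qquad0\le v\le l_j,\qquad u+v\ge r,\qquad v_-\ge v-r.
\end{equation}

\begin{lemma}\label{lem:gain}
We have $G\le f:=u_0(v-\theta)+v_0(u+\theta)+uv_-+u_-v$. If the first letter is $\sU'$, then $G\le f-u_-$.
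\end{lemma}
\begin{proof}
A plain letter gains at most $v-\theta$ if it is unprimed, and at most $u+\theta$ if it is primed. The total gain of a pair $(\sO,\sC')$ is the drop of $\Delta$ between its two letters. All brackets between them are matched with each other. So the drop is at most $1+\#\sU+\#\sD'$, plus twice the number of pairs $(\sO,\sC')$ nested inside. Summing over the $\xi$ pairs gives at most $\xi(\#\sU+\#\sD'+\xi)\le uv_-$.

In the same way, the pairs $(\sO',\sC)$ gain at most $\xi'(\#\sU'+\#\sD+\xi')\le u_-v$. An initial $\sU'$ lies inside no pair, which improves this to $u_-(v-1)$.
\end{proof}

Using the relations above, we can rewrite $f$ as
\begin{equation}\label{eq:f}
f=(k-u)v+(l-v)u+\theta\,(l-k-r+2u-2v_-).
\end{equation}

\begin{lemma}\label{lem:saddle}
Consider $(k'-u)v+(l-v)u$ on a non-empty region $u_1\le u\le u_2$, $v_1\le v\le v_2$, $u+v\ge r$, where $2u_1\le k'\le2u_2$ and $2v_1\le l$. Its maximum is attained at
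\[P_1=(\max(u_1,r-v_2),\,v_2)\quad\text{or at}\quad P_2=(u_2,\,\max(v_1,r-u_2)).\]
\end{lemma}
\begin{proof}
The function is $\hf k'l-\hf(2u-k')(2v-l)$. If $2v\le l$, raise $u$ to $u_2$ and then lower $v$. If $2v>l$ and $2u\le k'$, raise $v$ to $v_2$ and then lower $u$. In the remaining case use convexity along the line $u+v=\text{const}$ to move to the boundary. We arrive in one of the previous cases, or at $u=u_2$ or $v=v_2$, where we lower the other coordinate.
\end{proof}

Now fix an admissible word $\gamma$. We prove $d(\gamma)\le D$.

\subsection{The odd case}
Here $f=(k-u)v+(l-v)u$. Apply Lemma~\ref{lem:saddle} with $k'=k$ to the region \eqref{eq:region}. The values at $P_1$ and $P_2$ are $Y(j)$ and $Z(j)$. The hypothesis $k\le2k_j$ holds unless $r=0$ and $k$ is odd. By symmetry, only the case where $r=0$ and $k,l$ are both odd remains. Then $u\le\frac{k-1}2$ and $v\le\frac{l-1}2$, so $f\le\frac{kl-1}2$ and
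\[d(\gamma)\le\delta(m-1)+\hf(kl+1)\le\delta(m-1)+\hf k(l+1)=\delta(m-1)+Y(m-1).\]

\subsection{The even split case}\label{sec:split}
\emph{Suppose $v=0$.} Then $\beta=0$ at all times, so $\sU',\sD',\sO,\sC$ do not occur. We have
\[f=l(u+\hf)-\hf u_0,\qquad2u=k+r-u_0,\qquad j=l+u_0+2u_-.\]
If $u_0=0$, then $f=Z(j)+\chi_j$. When $\chi_j=1$, admissibility forces $c=l-b>0$. So $\mathcal E\le Z(j)$. If $u_0$ is positive and even, then $u<k_j$ and $f\le Z(j)$.

Let $u_0$ be odd. We claim that $\mathcal E\le f-r$. Pick a letter $\sF$, let $\alpha_*,c_*$ be the counters at that moment, and let $u_*$ be the number of later letters $\sU$. Then $c_*\ge1$ and $r\le\alpha_*+c_*+u_*$. Compare with the estimates in Lemma~\ref{lem:gain}. The chosen $\sF$ loses $\alpha_*$. An earlier $\sO'$ loses at least $u_*$. Each of the $c_*$ open brackets is either closed by a $\sC'$, which loses at least $1$, or is counted in $c\le\binom{c+1}2$. This proves the claim. As $k_{j-1}\ge u+1$, we get
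\[d(\gamma)\le\delta(j-1)+l(u+\hf)\le\delta(j-1)+Z(j-1).\]

\emph{Suppose $v\ge1$.} By \eqref{eq:region} and \eqref{eq:f},
\[f\le\psi(u,v):=(k-u)v+(l+1-v)u+\hf(l-k-r)-\max(v-r,0).\]
Put $v_1=\max(1,r-k)$. We claim that $f\le\max\{Y(j),\psi(k_j,v_1)\}$.

If $2v\le l$, raise $u$ to $k_j$; the function $\psi(k_j,\cdot)$ is non-increasing, so we may lower $v$ to $v_1$. If $2v>l$, lower $u$ to $\max(r-v,0)$. For $v\ge r$ we have $\psi(0,v)\le\psi(0,l_j)=Y(j)$. For $v\le r$, the function $\psi(r-v,v)$ is convex on $[v_1,\min(r,l)]$. At the right end it is $\psi(0,r)\le Y(j)$ or $\psi(k-j,l)=Y(j)$. At the left end it is at most $\psi(k_j,v_1)$, since either $r-v_1=k_j$ or $v_1=1$. The claim follows.

If $j<l$, then $\psi(k_j,v_1)=Z(j)$. If $j\ge l$, then $v_1=1$ and
\[\psi(k_j,1)=l(k_j+\hf)-r+\hf(k+r-2k_j)-\max(1-r,0).\]
For even $j-l$ this is at most $Z(j)+\chi_j-r\le Z(j)$. For odd $j-l$ we have $k_{j-1}=k_j+1$, and so
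\[\delta(j)+\psi(k_j,1)=\delta(j-1)+Z(j-1)+\chi_{j-1}+1-l-\max(1-r,0).\]
This is at most $D$ if $l\ge2$ or $r=0$. If $l=1$ and $r\ge1$, then $\psi(k_j,1)=j/2=Y(j)$.

\subsection{The even non-split case}
\subsubsection{The first letter is $\sF$}
Deleting it raises $\mathcal E$ by $\hf$ and leaves an admissible split word for $(k-1,l,s-1)$. The term $\delta$ changes by a constant independent of $j$. Let $Y',Z'$ be the split functions for these parameters. By \S\ref{sec:split}, it suffices to bound $Y'(j-1)-\hf$ and $Z'(j-1)-\hf$ by $\max\{Y(j),Z(j)\}$ for $1\le j\le s$. We may omit the redundant term of $Y'$, for which $l_j=0$. (For $k=1$ the shorter word has $\mathcal E\le\frac{j-1}2=Z'(j-1)$ directly.)

We have $Y'(j-1)-\hf=Y(j)+\omega_j-l_j\le Y(j)$. For $j>l$ we have $Z'(j-1)-\hf=Z(j)$. For $j\le l$ we have
\[Z'(j-1)-\hf=j(k+\hf)-(k+1)-(j-1).\]
This is at most $Z(j)$ unless $j=l=1$, in which case it is less than $Y(1)$.

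\subsubsection{The first letter is $\sU'$}
Now $v\ge1$, and Lemma~\ref{lem:gain} with \eqref{eq:f} gives
\[G\le f-u_-=\phi(u,v):=(k-1-u)v+(l-v)u+\hf(l-k+r).\]
Direct substitution shows
\begin{equation}\label{eq:corner}
\phi\bigl(\max(0,r-l_j),\,l_j\bigr)=Y(j)+\omega_j.
\end{equation}
If $l=1$, then $v=1$ and $r\ge1$, so $j\le k$ and $G\le\phi(r-1,1)=Y(j)$. Assume $l\ge2$.

\emph{Case $j>l$.} Here $r<k$. Apply Lemma~\ref{lem:saddle} with $k'=k-1$ on $[0,k_j]\times[1,l_j]$. The value at $P_1$ is \eqref{eq:corner}, and if $\omega_j=1$ then
\[\delta(j)+Y(j)+1=\delta(j-1)+Y(j-1)+r+1-k\le D.\]
The other point is $P_2=(k_j,1)$. If $j-l$ is odd, then $\phi(P_2)=Z(j)+\chi_j-k_j\le Z(j)$, as $k_j\ge r$. If $j-l$ is even, then
\[\delta(j)+\phi(P_2)=\delta(j-1)+Z(j-1)+\chi_{j-1}-\hf(j-l)\le D.\]

\emph{Case $j\le l$ and $u=k$.} Here $u_0=u_-=0$. If $v_-=0$, there is no $\sO$ and no $\sD'$, so $\beta\ge1$ after the first letter. Then $j=v_0<l$ and $G\le j(k-\hf)\le Z(j)$. If $v_-\ge1$, then
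\[G\le f=j(k+\hf)-(k+1)v_-\le j(k+\hf)-(k+1).\]
This suffices unless $j=l$ and $\chi_j=1$. In that case the final $\beta$ is at most $v-v_-=r-k=0$, so admissibility forces $c=l-b>0$. Thus $\mathcal E\le Z(j)$.

\emph{Case $j\le l$ and $u=0$.} Here $r\le v$, so $f=\phi(0,v)\le Y(j)+\omega_j$ by \eqref{eq:corner}. Since $f-\mathcal E$ is an integer, it suffices to exclude $\mathcal E=f$ when $\omega_j=1$.

Equality would mean that $c=0$, that $\beta=v$ before every unprimed letter, and that $\beta=0$ before every $\sF'$. Since $\alpha=0$ throughout, $\sO'$ and $\sC'$ do not occur. Since $\beta\le v$ throughout, $\sC$ does not occur, and hence neither does $\sO$. So $\beta$ reaches $v=\#\sU'$, and every $\sU'$ precedes every $\sD'$. The final $\beta$ is $r\ge k\ge1$, so $\beta\ge1$ at all times after the first letter. But $v_0\equiv j-k\bmod2$ is odd, so some $\sF'$ occurs. This is a contradiction.

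\emph{Case $j\le l$ and $0<u<k$.} Here $j\ge1$ and $r\ge k\ge2$. Apply Lemma~\ref{lem:saddle} on $[1,k-1]\times[1,l_j]$. For $k=2$ its conclusion holds because $\phi(1,\cdot)$ is decreasing. We have $\phi(P_1)=Y(j)$ if $j<k$, and $\phi(P_1)=Y(j)+2\omega_j-r\le Y(j)$ if $j\ge k$. Moreover
\[\phi(P_2)=\phi(k-1,l-j+1)=j(k-\hf)+l-j+1-k.\]
If $j=l$, this equals $Z(l)+\chi_l-(l-2)$, and we conclude directly or by \eqref{eq:l2}. If $j<l$, it is at most $Z(j)=j(k-\hf)+\max(0,j-k-1)$ unless both $l\ge j+k$ and $l\ge2j-1$. In that case
\[
Y(j)-\phi(P_2)\ \ge\ \begin{cases}(j-1)(l-k+1)&\text{if }j\le k,\\ (k-1)(l-\frac32j)+\hf(k^2-3)&\text{if }j>k,\end{cases}
\]
and both expressions are non-negative. This completes the proof of Theorem~\ref{thm:dim}.\qed

\subsection{Proof of Theorem~\ref{thm:top}}
The hypothesis says $s\le k$ and $s\le l-2\theta$. Put $A=l-\theta$ and $B=k+(-1)^\eta\theta$. Then $Y(j)=jA$ and $Z(j)=jB$ for $j\le s$. So $D=\delta(s)+s\max(A,B)$, which is the stated number.

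Let $C$ be a component of dimension $D$. A dense open subset of $C$ lies in some $\cN_\gamma$, and $d(\gamma)=D$. Hence $f\ge j\max(A,B)$. Put $j_1=u_0+2u_-$ and $j_2=v_0+2v_-$, so that $j=j_1+j_2$. The following three cases are then impossible.
\begin{itemize}
\item If $j_1,j_2>0$, then $u\le k-1$ and $v\le l-1$, so $f<j_1A+j_2B$.
\item If $j_2=0$ and $u_->0$, then $f=u_0A+u_-l<jA$, since $l<2A$.
\item If $j_1=0$ and $v_->0$, then $f=j(k+\theta)-(k+2\theta)v_-<jB$, since $j\le k$.
\end{itemize}
Therefore $j_2=u_-=0$ or $j_1=v_-=0$, and Theorem~\ref{thm:decomp}(2) applies to $\gamma$. There are only countably many Bruhat--Tits strata, so $C$ lies in one of them. We may take it to be $\cY(\Lambda^\sharp)$ with $t(\Lambda)=0$ or $\cZ(\Lambda)$ with $t(\Lambda)=t_{\max}$. By Theorem~\ref{thm:strata} these are irreducible, of dimensions $\delta(s)+sA$ and $\delta(s)+sB$. So $C$ equals one of them, and each one of dimension $D$ is a component.\qed

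\end{document}
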